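# Heat kernel estimates on graphs from one oscillation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of Telcs's characterizations of heat kernel estimates and of the parabolic Harnack inequality on weighted graphs with a position-dependent space-time scaling. The diagonal upper estimate and the near diagonal lower estimate are both read off from one oscillation inequality. No Faber–Krahn or Nash inequality, iterated resolvent or resistance estimate is needed.

**Contents.** 1. Introduction. 2. Definitions and preliminaries. 3. The mean exit time. 4. Heat kernel estimates and mean value inequalities. 5. The parabolic Harnack inequality.

## 1 Introduction

In Euclidean space heat needs time $R^2$ to cross a ball of radius $R$. This scaling underlies Aronson's Gaussian bounds [A] and Delmotte's theorem [D] that on graphs such bounds are equivalent to a parabolic Harnack inequality. On fractals the crossing time is longer [B]. The theory for the scaling $R^\beta$ is due to Grigor'yan and Telcs [GT1], [GT2] and to Hebisch and Saloff-Coste [HS]. Telcs [T] extended it to scaling functions $F(x,R)$ which depend on the centre of the ball.

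The main difficulty is to pass from elliptic information to the diagonal upper bound for the heat kernel. The proof in [T] takes this bound from [T2], which develops the resolvent method of [GT2]. It also takes the regularity of the mean exit time from the resistance estimates of [T1]. The later treatments [GT3], [GH] derive a Faber–Krahn inequality, bound the kernels of killed processes, and then remove the killing. Upper bounds can also be obtained from near diagonal lower bounds [GHL], [BGK], [LS], but then a parabolic estimate is already part of the hypothesis. The recent work [C] on position-dependent scaling likewise has the diagonal upper bound among its conditions.

This paper reproves the two main theorems of [T] by a shorter route. Apart from the Markov property, the maximum principle and the spectral theorem, everything used is proved below.

### 1.1 Basic definitions

Let $\Gamma$ be an infinite connected graph with graph distance $d$ and symmetric edge weights $\mu_{x,y}>0$. Put $\mu(x)=\sum_y\mu_{x,y}$, $P(x,y)=\mu_{x,y}/\mu(x)$ and $\Delta=P-I$. Let $X_n$ be the corresponding random walk. We always assume

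$$P(x,y)\ge p_0>0\quad\text{for all }x\sim y.\tag{$p_0$}$$

Write $B(x,R)=\{y:d(x,y)<R\}$ and $V(x,R)=\mu(B(x,R))$. The set $\overline A$ consists of $A$ and its neighbours. A function on $\overline A$ is harmonic in $A$ if its Laplacian vanishes on $A$.

Let $T_A$ be the exit time from $A$. The walk killed at $T_A$ has $n$-step operator $P_n^A=(P^A)^n$ and symmetric kernel $p_n^A(x,y)=P_n^A(x,y)/\mu(y)$. The superscript is dropped if $A=\Gamma$. Set

$$G^A=\sum_{n\ge0}P_n^A,\qquad g^A=\sum_{n\ge0}p_n^A,\qquad E(x,R)=\mathbb E_xT_{B(x,R)},\qquad \overline E(x,R)=\max_y\mathbb E_yT_{B(x,R)}.$$

For any sequence, $\widetilde u_n=u_n+u_{n+1}$. The positive constants $c,C$ may change from line to line, and $a\simeq b$ means $ca\le b\le Ca$. The conditions below are required for all $x\in\Gamma$ and $R\ge1$, with uniform constants.

**Definition 1.1.**

- $(VD)$: $V(x,2R)\le CV(x,R)$.
- $(wTC)$: $E(x,R)\le CE(y,R)$ for $y\in B(x,R)$.
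- $(H)$: $\max_{B(x,R)}h\le C\min_{B(x,R)}h$ for every $h\ge0$ harmonic in $B(x,2R)$.

**Definition 1.2.** A function $F$ on $\Gamma\times\mathbb N$, where $\mathbb N=\{1,2,\dots\}$, belongs to $W_0$ if, for some $\beta>1$ and $\beta'>0$,

$$c\Big(\frac Rr\Big)^{\beta'}\le\frac{F(x,R)}{F(y,r)}\le C\Big(\frac Rr\Big)^{\beta}\qquad(R>r,\ y\in B(x,R)),\tag{1.1}$$

$$F(x,R)\ge cR^2,\qquad F(x,R+1)\ge F(x,R)+1.\tag{1.2}$$

It belongs to $W_1$ if one can take $\beta'>1$. We put $F(x,R)=F(x,\lceil R\rceil)$ for real $R>0$, $F(x,0)=0$, and

$$f(x,t)=\min\{R\in\mathbb N:F(x,R)\ge t\},\qquad V_n(x)=V(x,f(x,n)).$$

**Definition 1.3.** The condition $g(F)$ is

$$g^{B(x,2R)}(x,y)\simeq\frac{F(x,2R)}{V(x,2R)}\qquad(R/2\le d(x,y)<R).\tag{1.3}$$

Let $n\ge1$ and $d=d(x,y)$. The estimates $UE(F)$ and $LE(F)$ are, respectively,

$$p_n(x,y)\le\frac C{V_n(x)}\exp\Big[-c\Big(\frac{F(x,d)}n\Big)^{\frac1{\beta-1}}\Big],\tag{1.4}$$

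$$\widetilde p_n(x,y)\ge\frac c{V_n(x)}\exp\Big[-C\Big(\frac{F(x,d)}n\Big)^{\frac1{\beta'-1}}\Big]\qquad(n\ge d).\tag{1.5}$$

As hypotheses they may hold with any exponents greater than $1$. As conclusions they will be obtained with the exponents of (1.1). Writing $\widetilde p_n$ for $p_n$ in (1.4) gives an equivalent condition.

The estimate $PLE(F)$ states that for some $\delta,\varepsilon\in(0,1)$

$$\widetilde p_n^{B(x,R)}(x,y)\ge\frac c{V_n(x)}\qquad\big(d(x,y)<n\wedge\delta f(x,n),\ \ n\le\varepsilon F(x,R)\big).\tag{1.6}$$

By (1.2), $f(x,n)\le n+1$. We may therefore take $\delta\le\frac12$, omit the restriction $d(x,y)<n$, and include the trivial case $n=0$. We always do so.

Times are integers. A relation between $u_{n+1}$ and $u_n$ holds on an interval if it holds for each integer $n$ in it.

**Definition 1.4.** Write $B=B(x,R)$ and $F=F(x,R)$. A Dirichlet sub-solution is a function $u\ge0$ on $B$ with $u_{n+1}\le P^Bu_n$ on $[0,c_5F]$. A Dirichlet super-solution satisfies the reverse inequality. For $0\le c_1<c_2<c_3<c_4\le c_5$ and $0<\delta\le1$ put

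$$\mathcal D^-=[c_1F,c_2F]\times B(x,\delta R),\qquad\mathcal D^+=[c_3F,c_4F]\times B(x,\delta R),$$

and $\nu(\mathcal D^-)=(c_2-c_1)F\,V(x,\delta R)$.

The condition $PMV(F)$ states that, for $\delta=1$ and fixed $c_i$, Dirichlet sub-solutions satisfy

$$\max_{\mathcal D^+}u\le\frac C{\nu(\mathcal D^-)}\sum_{(i,z)\in\mathcal D^-}u_i(z)\mu(z)\tag{1.7}$$

whenever the sum is not empty. We prove it for every choice of the $c_i$, and use it for only one.

The condition $PSMV(F)$ states that there is $\varepsilon\in(0,1)$ with the following property. For all $c_i$ with $c_1>0$ and $c_4-c_1<\varepsilon$ there are $\delta,c$ such that Dirichlet super-solutions satisfy

$$\min_{\mathcal D^+}\widetilde u\ge\frac c{\nu(\mathcal D^-)}\sum_{(i,z)\in\mathcal D^-}\widetilde u_i(z)\mu(z).\tag{1.8}$$

**Definition 1.5.** The condition $PH(F)$ states the following, with $F=F(x,R)$. If $u\ge0$ and $u_{n+1}=Pu_n$ on $[0,F]\times B(x,2R)$, then

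$$u_{n_-}(x_-)\le C\,\widetilde u_{n_+}(x_+)\tag{1.9}$$

for $x_\pm\in B(x,R)$, $n_-\in[F/4,F/2]$ and $n_+\in[3F/4,F)$ with $d(x_-,x_+)\le n_+-n_-$.

### 1.2 Statement of the results

The following are Theorems 1.1 and 1.2 of [T].

**Theorem 1.1.** *Under $(p_0)$ and $(VD)$ the following are equivalent:*

1. *$g(F)$ holds for some $F\in W_0$;*
2. *$(wTC)$ and $(H)$ hold;*
3. *$UE(F)$ and $PLE(F)$ hold for some $F\in W_0$;*
4. *$PMV(F)$ and $PSMV(F)$ hold for some $F\in W_0$.*

**Theorem 1.2.** *Under $(p_0)$ the following are equivalent:*

1. *$(VD)$ holds, and $g(F)$ holds for some $F\in W_1$;*
2. *$UE(F)$ and $LE(F)$ hold for some $F\in W_1$;*
3. *$PMV(F)$ and $PSMV(F)$ hold for some $F\in W_1$;*
4. *$PH(F)$ holds for some $F\in W_1$.*

The supplementary resistance conditions in Sections 4 and 5 of [T] play no role here and are not discussed.

The simplification comes from two arguments which, to my knowledge, are new.

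1. *The diagonal upper bound* (Lemma 4.2 and Proposition 4.3). In [GT1] and [HS] a known upper bound is combined with elliptic regularity and a time derivative estimate to control the oscillation of the heat kernel. We make the same computation before any upper bound is known. The unknown best constant $K$ then satisfies $K\le C+K/2$. Absorbing a best constant is a familiar device in regularity theory. Here it makes a separate theory of diagonal upper bounds unnecessary.
2. *Doubling of the mean exit time* (Proposition 3.1). We apply $(H)$ along a chain which starts at the maximum point of a Green potential. This replaces the comparison of resistances and the Einstein relation.

The other steps adapt known arguments, which are credited where they occur.

Section 2 collects elementary facts, and Section 3 treats exit times. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5.

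## 2 Definitions and preliminaries

### 2.1 The volume and the scaling function

By $(p_0)$, degrees are at most $1/p_0$ and neighbours have comparable measure. For bounded $R$ this gives $V(x,R)\simeq\mu(x)$. It also gives $1\le E(x,R)\le\overline E(x,R)\le C$, since from any point of the ball a path of bounded length leads out. Moreover $u(y)\ge p_0u(z)$ if $y\sim z$, $u\ge0$ and $\Delta u(y)\le0$. In particular $(VD)$ and $(H)$ need only be checked for *large* $R$, meaning $R\ge R_0$ with $R_0$ independent of $x$.

Under $(VD)$ there is $\alpha>0$ with

$$V(x,R)\le C(1+R/r)^\alpha V(y,r)\qquad(y\in B(x,R),\ r>0).\tag{2.1}$$

For $r\in\mathbb N$ the annulus $B(x,4r)\setminus B(x,2r)$ contains a ball of radius $r$, so

$$V(x,4r)-V(x,2r)\ge cV(x,4r).\tag{2.2}$$

Hence $V(x,R)/V(x,LR)\to0$ as $L\to\infty$, uniformly in $x$ and $R\ge1$.

Let $F\in W_0$. After a change of constants, (1.1) holds for real $R\ge r\ge1$ and $d(x,y)\le CR$. We use this without comment. Since $F(y,f(y,n))\ge c(n+1)$, for $y\in B(x,R)$ and $n\ge0$ we have

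$$R\le C\Big(1+\frac{F(x,R)}{n+1}\Big)^{1/\beta'}f(y,n).\tag{2.3}$$

Under $(VD)$ it follows, with $\gamma=\alpha/\beta'$, that

$$V(x,R)\le C\Big(1+\frac{F(x,R)}{n+1}\Big)^{\gamma}V_n(y).\tag{2.4}$$

### 2.2 The Laplacian

The operator $P^A$ is a self-adjoint contraction of $\ell^2(A,\mu)$, and $\|p_m^A(x,\cdot)\|_2^2=p^A_{2m}(x,x)$. For finite $A$ the Cauchy–Schwarz inequality gives

$$p_{2m}^A(x,x)\ge\mathbb P_x(T_A>m)^2/\mu(A).\tag{2.5}$$

The *harmonic replacement* of $u$ in $B=B(x,r)$ is $h(y)=\mathbb E_yu(X_{T_B})$. Since $h-u=G^B\Delta u$ in $B$,

$$\max_B|u-h|\le\overline E(x,r)\max_B|\Delta u|.\tag{2.6}$$

Write $\operatorname{osc}_Au=\max_Au-\min_Au$, and let $\langle u\rangle_A$ be the $\mu$-average of $u$ over $A$.

**Definition 2.1.** The condition $(O)$ holds if for every $\eta>0$ there is $\kappa\in(0,1)$ such that, for all $x,R$ and all $h$ harmonic in $B=B(x,R)$,

$$\operatorname{osc}_{B(x,\kappa R)}h\le\eta\max_{\overline B}|h|.$$

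**Lemma 2.2.** *Suppose there are $\delta,c\in(0,1]$ such that, for large $R$, every $h\ge0$ harmonic in $B(x,R)$ satisfies $\min_{B(x,\delta R)}h\ge c\langle h\rangle_{B(x,\delta R)}$. Then $(O)$ holds. In particular $(H)$ implies $(O)$.*

*Proof.* Let $h$ be harmonic in $B=B(x,R)$. Apply the hypothesis to $h-\min_{\overline B}h$ and to $\max_{\overline B}h-h$, and add. This gives $\operatorname{osc}_{B(x,\delta R)}h\le(1-c)\operatorname{osc}_{\overline B}h$. For $R\ge R_0$ the ball $B(x,\delta R)$ contains the closure of $B(x,\delta R/2)$, so the estimate can be iterated.

Choose $j$ with $2(1-c)^j\le\eta$ and put $\kappa=(\delta/2)^j/R_0$. Either $j$ iterations are possible, or $B(x,\kappa R)=\{x\}$. ∎

## 3 The mean exit time

We write $E(F)$ for the condition $E(x,R)\simeq F(x,R)$. For $F\in W_0$ it suffices to check it for large $R$, because then $c\le F(x,R)\le CE(x,R_0)\le C$ for $R\le R_0$. Inclusion of balls gives

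$$\overline E(x,R)\le\max_{y\in B(x,R)}E(y,2R).\tag{3.1}$$

Thus $E(F)$ implies $F(x,1)\simeq1$ and

$$\overline E(x,R)\le CF(x,R)\le CR^\beta,\qquad F(x,f(x,t))\le C(t+1).\tag{3.2}$$

**Proposition 3.1.** *$(VD)$, $(wTC)$ and $(H)$ imply $E\in W_0$.*

*Proof.* Let $R\in\mathbb N$. Using $(wTC)$ along a geodesic gives $E(y,R)\simeq E(x,R)$ for $d(x,y)\le4R$; for $R=1$ both sides are comparable to $1$. We first prove

$$\overline E(x,2R)\le CE(x,R).\tag{3.3}$$

We may assume $R\ge8$. Put

$$D=B(x,2R),\qquad U=B(x,4R),\qquad\psi=G^U1_D,\qquad w=\max\psi-\psi.$$

Then $w\ge0$ and $\Delta w=1_D$ in $U$. By the maximum principle $w(x_0)=0$ for some $x_0\in D$.

For $y\in\overline D$, (3.1) gives $\overline E(y,R/2)\le CE(x,R)$. Apply $(H)$ to the harmonic replacement of $w$ in $B(y,R/2)\subset U$. By (2.6),

$$w(y')\le Cw(y)+CE(x,R)\qquad(d(y,y')<R/4).$$

Every point of $\overline D$ is reached from $x_0$ in a bounded number of such steps, along geodesics through $x$. Hence $w\le CE(x,R)$ on $\overline D$. Since $\Delta w=1$ in $D$, we have $\mathbb E_yT_D=\mathbb E_yw(X_{T_D})-w(y)$, and (3.3) follows.

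The remaining properties are obtained as in [T1]. The strong Markov property at $T_{B(x,R)}$ gives $E(x,R+1)\ge E(x,R)+1$ and

$$E(x,2R)\ge E(x,R)+\min_{d(x,z)=R}E(z,R)\ge(1+c)E(x,R).$$

Together with (3.3) and $(wTC)$ this proves (1.1) for $E$.

Finally let $\lambda$ be the least eigenvalue of $I-P^B$, where $B=B(x,R)$. The test function $(R-d(x,\cdot))_+$ gives

$$\lambda\le\frac{4V(x,R)}{R^2V(x,R/2)}\le\frac C{R^2}.$$

An eigenfunction satisfies $\phi=\lambda G^B\phi$, so $1\le\lambda\overline E(x,R)$. By (3.3), $E(x,R)\ge cR^2$. ∎

**Proposition 3.2.** *If $F\in W_0$, then $(VD)$ and $g(F)$ imply $E(F)$ and $(H)$.*

*Proof.* Summing (1.3) over the annulus in (2.2) gives $E(x,8r)\ge cF(x,8r)$ for $r\in\mathbb N$.

For an integer $R\ge2$, (1.3) bounds $g^{B(x,2R)}(x,\cdot)$ by $M=CF(x,2R)/V(x,2R)$ on the sphere $d(x,\cdot)=R-1$. By the maximum principle the bound holds outside $B(x,R)$ too. The difference $g^{B(x,2R)}(x,\cdot)-g^{B(x,R)}(x,\cdot)$ is harmonic in $B(x,R)$, so it is at most $M$ everywhere. Summing it against $\mu$ gives

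$$E(x,2R)-E(x,R)\le CF(x,2R).$$

Adding over dyadic radii and using $\beta'>0$, we get $E\le CF$. This proves $E(F)$.

For $(H)$ we use balayage, as in [GT1]. Let $r\in\mathbb N$, let $h\ge0$ be harmonic in $D=B(x,11r)$, and let $\sigma$ be the hitting time of $B(x,4r)$. The function $v(y)=\mathbb E_y[h(X_\sigma);\sigma<T_D]$ equals $h$ on $B(x,4r)$, is harmonic in the rest of $D$, and satisfies $v\le h$. Hence $v=G^D\varphi$, where $\varphi=-1_D\Delta v$ is nonnegative and supported on the sphere $d(x,\cdot)=4r-1$.

For $z$ on this sphere and $y\in B(x,r)$ we have

$$3r\le d(y,z)<5r,\qquad B(y,10r)\subset D\subset B(y,12r).$$

Using (1.3) at $y$ with $R=5r$ and $R=6r$, we get $g^D(y,z)\simeq F(x,r)/V(x,r)$. So the values of $h=G^D\varphi$ on $B(x,r)$ are comparable. For $R\ge22$, chaining this estimate along geodesics from $x$, with $r=\lfloor R/11\rfloor$, gives $(H)$. ∎

The next lemma is the exit time argument of Barlow and Bass; see [B].

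**Lemma 3.3.** *Let $F\in W_0$ and assume $E(F)$. There is $\varepsilon\in(0,1)$ such that, for $R,n\in\mathbb N$,*

$$\mathbb P_x\big(T_{B(x,R)}>\varepsilon F(x,R)\big)\ge c,\tag{3.4}$$

$$\mathbb P_x(T_{B(x,R)}\le n)\le C\exp\big[-c(F(x,R)/n)^{1/(\beta-1)}\big].\tag{3.5}$$

*Proof.* Put $T=T_{B(x,R)}$ and $F=F(x,R)$. The Markov property gives $E(x,R)\le m+\mathbb P_x(T>m)\overline E(x,R)$. Taking $m=\lfloor E(x,R)/2\rfloor$ proves (3.4). Consequently there is $a>0$ such that

$$\mathbb E_y\exp(-\lambda T_{B(y,r)})\le e^{-a}\quad\text{whenever }\lambda F(y,r)\ge1.$$

Let $1\le k\le R$ and $r=\lfloor R/k\rfloor$. By (1.1), $\lambda=C_1k^\beta/F$ is admissible for all $y\in B(x,R)$. By time $T$ the walk has made $k$ successive exits from balls of radius $r$, each centred at the preceding exit point. Therefore

$$\mathbb P_x(T\le n)\le e^{\lambda n}\mathbb E_xe^{-\lambda T}\le\exp(C_1k^\beta n/F-ak).$$

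We may assume $n\ge R$, and then $F/n\le CR^{\beta-1}$ by (3.2). Take $k=\lfloor b(F/n)^{1/(\beta-1)}\rfloor$ with a small constant $b$. Then $k\le R$ and the exponent is at most $-ak/2$. If $k=0$, (3.5) is trivial. ∎

## 4 Heat kernel estimates and mean value inequalities

We prove Theorem 1.1 in a form which keeps the scaling function fixed.

**Theorem 4.1.** *Assume $(VD)$ and let $F\in W_0$. The following are equivalent:*

- *(a) $g(F)$;*
- *(b) $(H)$ and $E(F)$;*
- *(c) $(O)$ and $E(F)$;*
- *(d) $UE(F)$ and $PLE(F)$;*
- *(e) $PMV(F)$ and $PSMV(F)$.*

This contains Theorem 1.1. Indeed $E(F)$ implies $(wTC)$, while by Proposition 3.1 $(wTC)$ and $(H)$ imply (b) with $F=E$.

Proposition 3.2 and Lemma 2.2 give (a)⇒(b)⇒(c). We now prove (c)⇒(d)⇒(e)⇒(c), and then deduce (a) from these three conditions.

### 4.1 The upper estimate

In this subsection and the next we assume $(VD)$ and (c).

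**Lemma 4.2 (oscillation inequality).** *For every $\eta>0$ there is $\delta\in(0,1)$ with the following property. Let $n\ge0$, and let $K$ be any number such that*

$$p_{2m}(y,y)\le K/V_{2m}(y)\qquad(y\in\Gamma,\ 0\le2m\le n).$$

*Then, for all $x$ and all $A\supset B(x,f(x,n))$,*

$$\operatorname{osc}_{B(x,\delta f(x,n))}\ \widetilde p_n^A(x,\cdot)\le\frac{\eta K}{V_n(x)}.$$

*Proof.* Put $R=f(x,n)$, $m=\lfloor n/4\rfloor$, $j=n-2m$, $Q=P^A$ and $u=\widetilde p_n^A(x,\cdot)$. For $y\in A$, in terms of the inner product of $\ell^2(A,\mu)$,

$$u(y)=\big(Q^j(I+Q)p_m^A(x,\cdot),\,p_m^A(y,\cdot)\big),\qquad\Delta u(y)=\big(Q^j(Q^2-I)p_m^A(x,\cdot),\,p_m^A(y,\cdot)\big).$$

For $y\in B(x,2R)$, (2.4) and (3.2) give

$$\|p_m^A(y,\cdot)\|_2^2\le p_{2m}(y,y)\le CK/V_n(x).$$

On $[-1,1]$ we have $|t^j(1+t)|\le2$ and $|t^j(t^2-1)|\le2/(j+2)$. By the spectral theorem,

$$0\le u\le\frac{CK}{V_n(x)}\ \text{ on }B(x,2R),\qquad|\Delta u|\le\frac{CK}{(n+1)V_n(x)}\ \text{ on }B(x,R).$$

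Let $\sigma\in(0,1)$, and let $\kappa$ be the constant which $(O)$ provides for the tolerance $\sigma$. If $\sigma R\ge1$, then $\overline E(x,\sigma R)\le C\sigma^{\beta'}(n+1)$ by (3.2) and (1.1). Apply $(O)$ to the harmonic replacement of $u$ in $B(x,\sigma R)$ and use (2.6):

$$\operatorname{osc}_{B(x,\kappa\sigma R)}u\le C(\sigma+\sigma^{\beta'})\frac K{V_n(x)}.$$

If $\sigma R<1$ the left side is zero. The constant $C$ does not depend on $\sigma$ or $K$. Choose $\sigma$ small and put $\delta=\kappa\sigma$. ∎

**Proposition 4.3.** *$p_{2m}(x,x)\le C/V_{2m}(x)$ for all $x$ and $m\ge0$.*

*Proof.* Fix $N$ and let

$$K=\sup\{p_n(x,x)V_n(x):\ x\in\Gamma,\ 0\le n\le N,\ n\text{ even}\}.$$

This is finite, because $p_n(x,x)\le1/\mu(x)$ and $V_n(x)\le V(x,N+1)\le C_N\mu(x)$.

Apply Lemma 4.2 with $\eta=\frac12$ and $A=\Gamma$. The function $\widetilde p_n(x,\cdot)$ has total mass $2$, so its minimum over a ball $B$ is at most $2/\mu(B)$. For $n\le N$ we obtain

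$$p_n(x,x)\le\frac2{V(x,\delta f(x,n))}+\frac K{2V_n(x)}\le\frac{C+K/2}{V_n(x)}.$$

Hence $K\le2C$, and $C$ does not depend on $N$. ∎

**Proposition 4.4.** *$UE(F)$ holds.*

*Proof.* We split paths at half time, as in [B]. Let $d=d(x,y)$, $\Phi=F(x,d)/n$, $m=\lfloor n/2\rfloor$ and $R=\max\{3d,f(x,n)\}$. Then $F(x,R)\le Cn(1+\Phi)$. With $l=\lfloor k/2\rfloor$ we have $p_k(z,w)^2\le p_{2l}(z,z)p_{2l}(w,w)$. So Proposition 4.3 and (2.4) give

$$p_k(z,w)\le M:=C(1+\Phi)^\gamma/V_n(x)\qquad(z,w\in B(x,R),\ k\ge m).$$

This settles $d=0$. Otherwise put $r=\lceil d/2\rceil$. A path of length $n$ from $x$ to $y$ is, at time $m$, outside $B(x,r)$ or outside $B(y,r)$. In the first case stop it when it leaves $B(x,r)$. In the second, reverse it and stop it when it leaves $B(y,r)$. In both cases the stopping point lies in $B(x,R)$ and at least $m$ steps remain. By reversibility and the strong Markov property,

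$$p_n(x,y)\le M\big[\mathbb P_x(T_{B(x,r)}\le n)+\mathbb P_y(T_{B(y,r)}\le n)\big].$$

By (3.5) the bracket is at most $C\exp(-c\Phi^{1/(\beta-1)})$. Halving $c$ absorbs the factor $(1+\Phi)^\gamma$. ∎

### 4.2 The near diagonal lower estimate

**Proposition 4.5.** *$PLE(F)$ holds.*

*Proof.* Take $\varepsilon$ from (3.4). Let $n\le\varepsilon F(x,R)$, $B=B(x,R)$ and $r=f(x,n/\varepsilon)$. Then $f(x,n)\le r\le\lceil R\rceil$, and $V(x,r)\le CV_n(x)$ by (2.4) and (3.2). For $m=\lceil n/2\rceil\le\varepsilon F(x,r)$, (2.5) and (3.4) give

$$\widetilde p_n^B(x,x)\ge p_{2m}^{B(x,r)}(x,x)\ge c_0/V_n(x).$$

Now apply Lemma 4.2 with $A=B$, with $K$ the constant of Proposition 4.3, and with $\eta=c_0/(2K)$. ∎

This proves (c)⇒(d).

### 4.3 The parabolic mean value inequalities

Assume $(VD)$ and (d). We first restate the estimates at the scale of a ball $B=B(x,R)$, writing $F=F(x,R)$ and $V=V(x,R)$. By $UE(F)$ and (2.4), for $y\in B$ and $a>0$,

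$$p_n(y,z)\le C_a/V\qquad(n\ge aF,\ z\in\Gamma),\tag{4.1}$$

$$p_n(y,z)\le\frac CV\min\Big\{1,\frac nF\Big\}\qquad(n\ge0,\ d(y,z)\ge R/4).\tag{4.2}$$

There is also $\varepsilon_0\in(0,1)$ such that for every $a>0$, and a suitable $\delta_a\le\frac12$,

$$\widetilde p_n^B(y,z)\ge c/V\qquad\big(y,z\in B(x,\delta_aR),\ n\ge0,\ aF-1\le n\le\varepsilon_0F\big).\tag{4.3}$$

To see this, apply (1.6) in $B(y,R/2)\subset B$. For small $\varepsilon_0$ we have $n\le\varepsilon F(y,R/2)$, and hence also $V_n(y)\le V$. By (2.3), $f(y,n)\ge c_aR$, so $d(y,z)<\delta f(y,n)$ when $\delta_a$ is small.

**Proposition 4.6.** *$PMV(F)$ and $PSMV(F)$ hold.*

*Proof.* Let $i\in[c_1F,c_2F]$ and $k\in[c_3F,c_4F]$ be integers, and put $a=c_3-c_2$. If the first interval contains an integer, then the number of its integers is comparable to $F$.

For a sub-solution, (4.1) gives

$$u_k\le P_{k-i}^Bu_i\le\frac CV\sum_{z\in B}u_i(z)\mu(z).$$

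Averaging over $i$ proves (1.7).

For a super-solution suppose $c_4-c_1<\varepsilon_0$. For $j\in\{i,i+1\}$ and $y\in B(x,\delta_aR)$, (4.3) gives

$$\widetilde u_k(y)\ge\widetilde P_{k-j}^Bu_j(y)\ge\frac cV\sum_{z\in B(x,\delta_aR)}u_j(z)\mu(z).$$

Add the two values of $j$, average over $i$, and use $(VD)$. This proves (1.8). ∎

### 4.4 The return route

In this subsection $(VD)$ is *not* assumed, so that the results apply to Theorem 1.2 as well.

**Lemma 4.7.** *Let $F\in W_0$. Suppose the following hold for all balls $B=B(x,R)$ of large radius:*

- *$(S)$ for each $\Lambda>0$, $\mathbb P_x(T_B>\Lambda F(x,R))\ge c_\Lambda>0$;*
- *$(U)$ $\max_{y,z}p_n^B(y,z)\le C/V(x,R)$ for some $1\le n\le CF(x,R)$.*

*Then $(VD)$ and $E(F)$ hold.*

*Proof.* Take $n$ from $(U)$ for the ball $B(x,2R)$. By $(S)$ and (2.5),

$$\frac c{V(x,R)}\le p_{2n}^{B(x,R)}(x,x)\le\max_zp_n^{B(x,2R)}(x,z)\le\frac C{V(x,2R)}.$$

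This is $(VD)$. The bound $E\ge cF$ follows from $(S)$.

Now take $n$ from $(U)$ for $B(x,LR)$. If the constant $L$ is large, (2.2) gives, for every $y$,

$$\mathbb P_y(T_{B(x,R)}>n)\le CV(x,R)/V(x,LR)\le\tfrac12.$$

Hence $\overline E(x,R)\le2n\le CF(x,R)$. ∎

**Proposition 4.8.** *For $F\in W_0$, $PMV(F)$ and $PSMV(F)$ imply $(VD)$, $(O)$ and $E(F)$.*

*Proof.* Let $R$ be large, $B=B(x,R)$ and $F=F(x,R)$. The solution $u_n=p_n^B(z,\cdot)$ has mass at most $1$, so (1.7) gives $(U)$.

In (1.8) take $c_i=i\varepsilon/5$, and put $B'=B(x,\delta R)$, $k=\lfloor c_4F\rfloor$ and $m=\lfloor c_2F\rfloor$. Every Dirichlet super-solution satisfies

$$\min_{B'}\widetilde u_k\ge c\min_{0\le i\le m}\langle\widetilde u_i\rangle_{B'}.\tag{4.4}$$

A nonnegative harmonic function, restricted to $B$, is such a super-solution. So Lemma 2.2 gives $(O)$.

As in [T], we also test with a function that is constant up to a given time. For $t\in\mathbb Z$, the function $u_n(y)=\mathbb P_y(T_B>n+t)$ on $B$ is a super-solution and is nonincreasing in $n$. Put $q(s)=\min_{y\in B'}\mathbb P_y(T_B>s)$. Taking $t=s-m-1$ in (4.4) gives

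$$q(s+l)\ge cq(s),\qquad l=k-m-1\ge\varepsilon F/5.$$

Since $q(0)=1$, iteration gives $(S)$. Lemma 4.7 completes the proof. ∎

Thus (c), (d) and (e) are equivalent.

### 4.5 The Green kernel

Assume $(VD)$, (c) and (d). Let $\delta_0$ be the constant $\delta_a$ of (4.3) for $a=\varepsilon_0$. For $\rho\ge1$ put

$$s=2\rho/\delta_0,\qquad m(w)=\lfloor\varepsilon_0F(w,s)\rfloor.\tag{4.5}$$

By (4.3) in $B(w,s)$ and $(VD)$, every $u\ge0$ satisfies

$$\min_{B(w',\rho)}\widetilde P_{m(w)}^{B(w,s)}u\ge c\langle u\rangle_{B(w,\rho)}\qquad(d(w,w')\le\rho).\tag{4.6}$$

**Proposition 4.9.** *$g(F)$ holds.*

*Proof.* Let $B=B(x,2R)$, $u=g^B(x,\cdot)$, $F=F(x,R)$, $V=V(x,R)$ and $R/2\le d(x,y)<R$. With $k=\lceil F\rceil$, (4.1), (4.2) and (3.2) give

$$u(y)\le\sum_{n<k}p_n(x,y)+\overline E(x,2R)\max_zp_k(x,z)\le CF/V.$$

For bounded $R$ the lower bound follows from $u(x)\ge1/\mu(x)$, $(p_0)$ and $F\le C$. For large $R$ take $\rho=\delta_0R/2$, so that $s=R$. Then

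$$\langle u\rangle_{B(x,\rho)}\ge E(x,\rho)/V(x,\rho)\ge cF/V.$$

Since $P^Bu\le u$, we have $\widetilde P_{m(w)}^{B(w,R)}u\le2u$ for $w\in B(x,R)$. A bounded number of applications of (4.6) along a geodesic from $x$ to $y$ gives $u(y)\ge cF/V$. ∎

Theorems 4.1 and 1.1 are proved.

## 5 The parabolic Harnack inequality

Theorem 1.2 also holds with a fixed scaling function.

**Theorem 5.1.** *For $F\in W_1$ the following are equivalent:*

- *(i) $(VD)$ and the conditions of Theorem 4.1;*
- *(ii) $UE(F)$ and $LE(F)$;*
- *(iii) $PMV(F)$ and $PSMV(F)$;*
- *(iv) $PH(F)$.*

The equivalence of (i) and (iii) follows from Proposition 4.8. To obtain (ii) and (iv) we use a form of Aronson's chaining in which the radius is fixed and the time steps vary.

**Lemma 5.2.** *Assume (i), let $\rho\ge1$, and use the notation (4.5). Let $w_0,\dots,w_k$ satisfy $d(w_i,w_{i+1})\le\rho$. Let $A$ be $\Gamma$, or a ball containing every $B(w_i,s)$. Put $t=\sum_{i<k}(m(w_i)+1)$. Then, for $j\ge0$,*

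$$\widetilde p_{j+t}^A(w_0,w_k)\ge c^k\min_{B(w_0,\rho)}\widetilde p_j^A(w_0,\cdot).$$

*Proof.* Crossing an edge and returning shows that $p_{n+2}^A\ge p_0^2\,p_n^A$. So $u_j=\widetilde p_j^A(w_0,\cdot)$ satisfies

$$\widetilde P_m^Au_j=(p^A_{j+m}+2p^A_{j+m+1}+p^A_{j+m+2})(w_0,\cdot)\le Cu_{j+m+1}.$$

Now apply (4.6) $k$ times. ∎

Note that the duration of a step satisfies $m(w)+1\simeq F(w,s)$.

**Proof of (i)⇒(ii).** Only $LE(F)$ is missing. Let $n\ge d=d(x,y)$ and $\Phi=F(x,d)/n$. For a large constant $\Lambda$ put

$$k=\big\lceil\Lambda\big(1+\Phi^{1/(\beta'-1)}\big)\big\rceil.$$

It suffices to prove $\widetilde p_n(x,y)\ge c^{k+1}/V_n(x)$. If $k\ge d$, this follows from $\widetilde p_n(x,y)\ge p_0^d\,\widetilde p_{n-d}(x,x)$ and (1.6).

If $k<d$, put $\rho=\lceil d/k\rceil\le2d/k$ and choose $w_0=x,\dots,w_k=y$ on a geodesic, with steps at most $\rho$. For large $\Lambda$ we have $s\le d$ and

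$$t\le Ck^{1-\beta'}F(x,d)\le C\Lambda^{1-\beta'}n\le n/2.$$

Put $j=n-t$. By (2.3),

$$\rho/f(x,j)\le C(1+\Phi)^{1/\beta'}/k\le C/\Lambda.$$

So for large $\Lambda$, (1.6) gives $\widetilde p_j(x,\cdot)\ge c/V_n(x)$ on $B(x,\rho)$. Apply Lemma 5.2 with $A=\Gamma$. ∎

**Proof of (ii)⇒(i).** For a large integer $R$ put $n=\lfloor F(x,R)\rfloor\ge2R$. Then $f(x,n)\le R$. Summing (1.5) over $B(x,2R)$ gives $2\ge cV(x,2R)/V(x,R)$, which is $(VD)$. In particular (4.2) is available, as it used only $(VD)$ and $UE(F)$.

Now let $R\in\mathbb N$, $B=B(x,R)$, $1\le n\le\varepsilon F(x,R)$ and $d(x,y)<f(x,n)/2$. Then $f(x,n)\le R$, and (1.5) gives $\widetilde p_n(x,y)\ge c/V_n(x)$. Points outside $B$ are at distance at least $R/2$ from $y$. By the strong Markov property and (4.2),

$$\widetilde p_n(x,y)-\widetilde p_n^B(x,y)\le2\max_{k\le n+1,\ z\notin B}p_k(y,z)\le\frac{C\varepsilon}{V(x,R)}\le\frac{C\varepsilon}{V_n(x)}.$$

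For small $\varepsilon$ this proves $PLE(F)$. ∎

**Proof of (i)⇒(iv).** Put $A=B(x,2R)$, $D=B(x,3R/2)$, $F=F(x,R)$ and $V=V(x,R)$.

If $R$ is bounded, so is $F$. A geodesic from $x_-$ to $x_+$, followed by repeated crossings of one edge, gives a path in $A$ of length $n_+-n_-$ or $n_+-n_-+1$. Then (1.9) follows from $(p_0)$. So let $R$ be large.

*Step 1.* We show that

$$\widetilde p_n^A(y,z)\ge c/V\qquad(y\in B(x,R),\ z\in D,\ F/4\le n\le F).\tag{5.1}$$

Fix a constant $a\in(0,\frac18]$ such that $2aF\le\varepsilon_0F(y,R)$. By (4.3) in $B(y,R)$ there is $\delta>0$ with

$$\widetilde p_j^A(y,\cdot)\ge c/V\ \text{ on }B(y,\delta R)\qquad(aF\le j\le2aF).$$

Join $y$ to $z$ through $x$ by $k$ steps in $D$ of length at most $\rho=\lceil3R/k\rceil$. For $R\ge k$, a step from any point of $D$ has duration between $ck^{-\beta}F$ and $Ck^{-\beta'}F$. Since $\beta'>1$, we can fix $k$ so large that $\rho\le\delta R$, $s\le R/2$ and $Ck^{1-\beta'}\le a$. Then $t\le aF$, so $n-t\ge aF$.

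Append copies of $z$ to the chain until $n-t\in[aF,2aF]$. A bounded number of copies suffices. Lemma 5.2 gives (5.1).

*Step 2.* We use the balayage argument of [BBCK], in the discrete form of [BH]. Let $u$ be as in Definition 1.5. Define $v_n$ on $A$ by $v_0=u_01_D$ and

$$v_{n+1}=u_{n+1}\ \text{ on }D,\qquad v_{n+1}=P^Av_n\ \text{ on }A\setminus D.$$

By induction $0\le v_n\le u_n$. Hence $\varphi_0=v_0$ and $\varphi_j=v_j-P^Av_{j-1}$, $j\ge1$, are nonnegative and supported in $D$, and

$$u_n=\sum_{j\le n}P_{n-j}^A\varphi_j\quad\text{on }D.$$

For $j\ge1$, $\varphi_j$ vanishes at points all of whose neighbours lie in $D$. Its support is therefore at distance at least $R/4$ from $x_-$.

Let $M=\sum_{j\le n_-}\sum_z\varphi_j(z)\mu(z)$. Using (4.1) for $j=0$ and (4.2) for $j\ge1$, we get $u_{n_-}(x_-)\le CM/V$. By (5.1), $\widetilde u_{n_+}(x_+)\ge cM/V$. This proves (1.9). ∎

**Proof of (iv)⇒(i).** Let $R$ be large, $F=F(x,R)$, $n_-=\lceil F/4\rceil$ and $n_+=\lceil3F/4\rceil$. Then $l=n_+-n_-\ge F/4\ge2R$, so (1.9) holds for all $x_\pm\in B(x,R)$. We apply it to three solutions.

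1. A time-independent solution gives $(H)$.
2. Take $u_n=p_n(z,\cdot)$ and average over $x_+$. This gives $p_{n_-}(z,x_-)\le C/V(x,R)$, hence $(U)$.
3. For $t\in\mathbb Z$, the function $u_n(y)=\mathbb P_y(T_{B(x,2R)}>n+t)$, defined for all $y\in\Gamma$, solves the heat equation in $B(x,2R)$. Taking $x_\pm=x$ shows that $q(s)=\mathbb P_x(T_{B(x,2R)}>s)$ satisfies $q(s+l)\ge cq(s)$. Iteration gives $(S)$.

Lemma 4.7 yields $(VD)$ and $E(F)$, so condition (b) of Theorem 4.1 holds. ∎

Theorems 5.1 and 1.2 are proved.

## List of the main conditions

| Symbol | Where | Meaning |
|---|---|---|
| $(p_0)$ | Section 1.1 | lower bound on transition probabilities |
| $(VD)$, $(wTC)$, $(H)$ | Definition 1.1 | volume doubling, weak time comparison, elliptic Harnack inequality |
| $g(F)$ | (1.3) | Green kernel estimate |
| $UE(F)$, $LE(F)$ | (1.4), (1.5) | off-diagonal upper and lower estimates |
| $PLE(F)$ | (1.6) | near diagonal lower estimate for the killed walk |
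| $PMV(F)$, $PSMV(F)$ | (1.7), (1.8) | parabolic mean and super mean value inequalities |
| $PH(F)$ | (1.9) | parabolic Harnack inequality |
| $(O)$ | Definition 2.1 | oscillation decay of harmonic functions |
| $E(F)$ | Section 3 | $E\simeq F$ |
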